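\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ct{ct}
\DeclareMathOperator\rk{rk}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HP}{\mathsf{P}}
\newcommand{\HQ}{\mathsf{Q}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Star factorizations of matrices]{Star factorizations in finite general linear groups and products of projections}
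\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the enumeration of transitive star factorizations from the symmetric group to $\GL_n(\F)$. We obtain a product formula for every matrix and every length, together with a centrality theorem. The formula of I.P. Goulden and D.M. Jackson is recovered in the limit $q\to1$.

These results come from a product formula for the number of ways to write a matrix of rank $n-1$ as a product of $m$ projections whose kernels span the space. We also allow an arbitrary initial matrix and projections of any rank, provided that the product has zero nilpotent part. The answer then involves Hall--Littlewood functions with parameter $q^m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Transitive star factorizations}
The star transpositions of $S_n$ are the $(i\ n)$ with $i<n$. The letter $n$ is their \emph{pivot} and their sum is the Jucys--Murphy element $X_n$. Let $a_r(\sigma)$ be the number of ways to write $\sigma$ as a product of $r$ star transpositions in which each of them occurs. Such factorizations are called transitive. After work of I. Pak \cite{Pak} and of J. Irving and A. Rattan \cite{IR} on the minimal case, I.P. Goulden and D.M. Jackson \cite{GJ} computed all these numbers. Put $\psi_\sigma(y)=\prod_i(y^{\lambda_i}-1)$ when $\sigma$ has cycle type $\lambda$. Their formula can be written
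\begin{equation}\label{eq:GJ}
\sum_{r\ge0}a_r(\sigma)\frac{t^r}{r!}=\frac{y^{1-n}\,\psi_{\Id}(y)\,\psi_\sigma(y)}{|S_n|\,(y-1)^2},\qquad y=e^t .
\end{equation}
The pivot does not appear on the right, so the transitive part of $X_n^r$ is central.

V. F\'eray \cite{Fer} explained this centrality with partial permutations. He derived \eqref{eq:GJ} from a formula of A. Lascoux and J.-Y. Thibon \cite{LT}, and he deduced the class expansion of the restriction of $X_n^r$ to $S_{n-1}$ (Biane's elements). Bijective proofs of centrality were then found by B. Tenner \cite{Ten} in the minimal case and by J. Campion Loth and A. Rattan \cite{CLR} in general. The latter authors also extend centrality to all symmetric functions of Jucys--Murphy elements. Minimal factorizations on a larger family of graphs are studied in \cite{LL}.

\subsubsection{Factorizations of matrices}
Several formulas for factorizations of a long cycle have analogs in $G_n=\GL_n(\F)$, where the long cycle becomes a regular elliptic element \cite{LRS,LM}. Formula \eqref{eq:GJ} holds for every conjugacy class, and we do not know of an earlier analog of it in $G_n$.

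Our analog is related to a classical question. Call an idempotent matrix a \emph{projection}. J.A. Erdos \cite{Erd} proved that every singular matrix is a product of projections. These can be taken of rank $n-1$ \cite{Daw}, and the minimal number of arbitrary projections needed is known \cite{Bal}. Here we count such factorizations. For $n=2$ this is a problem about walks on a projective line, close to the enumeration of friezes by S. Morier-Genoud \cite{MG}.

\subsection{Content of this article}

\subsubsection{Definitions}
Let $V=\F^n$ with $n\ge1$. Let $e_n$ be the last basis vector, $\eta$ the last coordinate and $H=\ker\eta$. For a vector $v$ and a linear form $\beta$, we write $v\beta$ for the map $x\mapsto\beta(x)v$. Let $R$ be the group of invertible matrices which agree with the identity outside the last row, and let $C=\{1+v\eta:\ v\in H\}$.

\begin{Def}
A star factorization of length $m$ of $g\in G_n$ is an expression
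$$g=r_0\,c_1\,r_1\cdots c_m\,r_m,\qquad r_l\in R,\quad c_l=1+v_l\eta\in C .$$
It is transitive if no proper subspace containing $e_n$ is stable under all the factors, that is, if $v_1,\dots,v_m$ span $H$.
\end{Def}

The role of $X_n$ is played by
$$Y=\sum_{c\in C}\eps c\eps\in\Q[G_n],\qquad\text{where }\eps=\frac1{|R|}\sum_{r\in R}r .$$
This is a form of an operator used by J. Chuang and R. Rouquier \cite[Section 7.3]{CR}. Its transitive power $\Tr(Y^m)$ is the sum of the products $\eps c_1\eps\cdots c_m\eps$ for which $v_1,\dots,v_m$ span $H$.

The role of $\psi_\sigma$ is played, for any $n\times n$ matrix $M$, by the polynomial
\begin{equation}\label{eq:phi}
\varphi_M(y)=y^n\prod_p\ \prod_{i=0}^{\ell_p-1}\Big(1-(q^i/y)^{\deg p}\Big),\qquad \ell_p=\frac{\dim\ker p(M)}{\deg p},
\end{equation}
where $p$ runs over the monic irreducible polynomials of $\F[z]$. For instance $\varphi_{\Id}(y)=\prod_{i=0}^{n-1}(y-q^i)$, and $\varphi_M(y)=y^n-1$ if the characteristic polynomial of $M$ is irreducible. We write $[m]=(q^m-1)/(q-1)$, and $\qb mn$ for the Gaussian binomial coefficient.

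\subsubsection{Results}
In the four statements below, $m\ge1$ and $y=q^m$. The first one solves the counting problem.

\begin{Th}\label{th:formula}
Let $g\in G_n$. Let $S$ be the smallest $g$-stable subspace containing $e_n$, let $j=\dim S$, and let $\bar g$ be the map induced on $V/S$. The number of transitive star factorizations of $g$ of length $m$ is
$$\frac{(q-1)^m}{[m+1]}\qb{m+1}{n}\ \frac{y^j-q^{n-j}}{y-1}\ \varphi_{\bar g}(y).$$
\end{Th}

The subspace $S$ replaces the cycle of the pivot. In paragraph \ref{subsect:limit} we prove that this formula implies \eqref{eq:GJ}, and hence the results of \cite{Fer} on star factorizations and on Biane's elements. Centrality also has a counterpart for each $q$, with a coefficient of exactly the shape \eqref{eq:GJ}.

\begin{Th}\label{th:central}
One has $Y\cdot\Tr(Y^{m-1})=Z_m\,\eps$, where $Z_m$ is the central element
$$Z_m=\sum_{g\in G_n}\frac{y^{1-n}\,\varphi_{\Id}(y)\,\varphi_g(y)}{|G_n|\,(y-1)^2}\ g .$$
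\end{Th}

Both theorems are consequences of a count of products of projections. A matrix $M$ is the direct sum of a nilpotent part, whose size we denote by $i(M)$, and an invertible part $M^\times$.

\begin{Th}\label{th:proj}
Let $M$ be an $n\times n$ matrix of rank $n-1$ and let $i=i(M)$. The number of factorizations $M=P_1\cdots P_m$ into projections of rank $n-1$ whose kernels span $V$ is
$$\frac1{[m]}\qb mn\ \frac{y^i-q^i}{y-q}\ \varphi_{M^\times}(y),$$
where the middle factor is read as a polynomial in $y$.
\end{Th}

The spanning condition can be removed with Lemma \ref{lem:restrict}.

The last theorem allows an arbitrary initial matrix and projections of any corank $k$, which amounts to using $k$ pivots. We follow \cite{Mac} for symmetric functions. We denote by $\HP_\alpha,\HQ_\alpha$ the Hall--Littlewood functions with parameter $y$, and by $\uu$ the linear map sending the Schur function $s_\lambda$ to the unipotent character $\chi^\lambda$ of $G_{|\lambda|}$, with $\chi^{(n)}$ trivial.

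\begin{Th}\label{th:pivots}
Let $1\le k\le n$, $g\in G_n$ and $\gamma\in G_{n-k}$, and let $z_\gamma$ be the order of the centralizer of $\gamma$. Consider the tuples $(P_1,\dots,P_m)$ of projections of rank $n-k$ such that $gP_1\cdots P_m$ is similar to $\gamma\oplus0_k$ and no proper $g$-stable subspace contains all the $\ker P_l$. Their number is
$$\frac{y^{(k-1)(n-k)}}{z_\gamma}\sum_{\alpha\vdash n-k,\ \ell(\alpha)\le k}\uu(\omega\HP_{\alpha+1^k})(g)\ \uu(\omega\HQ_\alpha)(\gamma),$$
where $\alpha+1^k=(\alpha_1+1,\dots,\alpha_k+1)$. For $k=1$ it equals
$$\frac{\varphi_g(y)\,\varphi_\gamma(y)}{(y-1)\,z_\gamma}.$$
\end{Th}

Product formulas of the above kind fail already for $k=2$ (Remark \ref{rem:sharp}). For $k\ge2$ we do not treat products with a non-zero nilpotent part.

\subsubsection{Tools}
The proofs of Theorems \ref{th:formula}, \ref{th:central} and \ref{th:proj} use no characters. As in the join-cut analysis of \cite{GJ}, we remove the leftmost factor. This perturbs the product by a matrix of rank at most one, and the main point is that $\varphi_M$ can be summed explicitly over such perturbations. For Theorem \ref{th:pivots} we use the characters of $G_n$ and the braiding of A. Joyal and R. Street \cite{JS}.

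\subsection{Outline of the paper}
Section \ref{sect:tuples} collects the properties of $\varphi_M$. Section \ref{sect:star} proves the first three theorems and treats the limit $q\to1$. Section \ref{sect:pivots} proves Theorem \ref{th:pivots}.

\section{Generating tuples}\label{sect:tuples}

\subsection{The Hall algebra}
A finite-dimensional space $V$ with an endomorphism $M$ is a finite $\F[z]$-module. We also write $\varphi_V$ for $\varphi_M$, and $\gen v$ for the submodule generated by $v$. By Nakayama's lemma, a tuple generates $V$ if and only if it spans each $V/pV$ over the field $\F[z]/(p)$, and this space has dimension $\ell_p$. Therefore \emph{$\varphi_V(q^m)$ is the number of $m$-tuples which generate $V$}. In other words, $\varphi_V$ is an Eulerian function in the sense of P. Hall \cite{Hall}.

Functions on isomorphism classes of finite modules form an algebra for the product
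$$(f\circ f')(V)=\sum_{U\text{ submodule of }V}f(U)\,f'(V/U).$$
It is associative, and it is commutative because every module is isomorphic to its dual \cite[Chapter II]{Mac}. The functions $\zeta_x(V)=x^{\dim V}$ are invertible, since they take the value $1$ on the zero module. Sorting tuples by the submodule they generate gives
\begin{equation}\label{eq:zeta}
\varphi(y)=\zeta_y\circ\zeta_1^{-1}
\end{equation}
for $y=q^m$, hence for all $y$.

\begin{Lem}\label{lem:sums}
For every finite module $V$,
$$\sum_{v\in V}y^{\dim\gen v}\varphi_{V/\gen v}(y)=\sum_{v\in V}q^{\dim V/\gen v}\varphi_{V/\gen v}(y)=\varphi_V(qy).$$
\end{Lem}

\begin{proof}
A submodule $U$ has $\varphi_U(q)$ generators, and pointwise multiplication by $x^{\dim}$ is a morphism for $\circ$. By \eqref{eq:zeta}, the two sums are the values at $V$ of
$$(\zeta_{qy}\circ\zeta_y^{-1})\circ(\zeta_y\circ\zeta_1^{-1})\qquad\text{and}\qquad(\zeta_q\circ\zeta_1^{-1})\circ(\zeta_{qy}\circ\zeta_q^{-1}).$$
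Both are equal to $\zeta_{qy}\circ\zeta_1^{-1}$.
\end{proof}

\subsection{Averaging over extensions}
Let $M_1$ and $M_2$ be endomorphisms of spaces $S$ and $Q$. For a linear map $X:Q\to S$, put $M_X=\left(\begin{smallmatrix}M_1&X\\0&M_2\end{smallmatrix}\right)$. The similarity class of $M_X$ depends only on $X$ modulo the space
$$\mathcal B=\{M_1\xi-\xi M_2:\ \xi\in\Hom(Q,S)\}.$$
Here and below, $\Hom$ denotes $\F$-linear maps.

\begin{Lem}\label{lem:ext}
The average of $\varphi_{M_X}$ over all $X$ is $\varphi_{M_1}\varphi_{M_2}$.
\end{Lem}

\begin{proof}
We may take $y=q^m$. A generating tuple of $M_X$ projects to one of the $\varphi_{M_2}(y)$ generating tuples of $Q$. Fix the latter. Its module of relations $K\subseteq\F[z]^m$ is free of rank $m$. Given $X$ and a lift of the tuple, evaluating the relations on the lift defines a module morphism $\kappa:K\to S$. The lift generates if and only if $\kappa$ is onto.

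The morphism $\kappa$ depends linearly on the pair formed by $X$ and the $S$-components of the lift. Moreover every $\kappa$ occurs. Indeed, $(S\oplus\F[z]^m)/\{(\kappa(x),-x):x\in K\}$ is an extension of $Q$ by $S$ with a lifted tuple inducing $\kappa$, and a linear splitting identifies it with some $M_X$. So $\kappa$ is uniformly distributed, and it is onto with probability $\varphi_{M_1}(y)/y^{\dim S}$. Since there are $y^{\dim S}$ lifts, the lemma follows.
\end{proof}

The next fact is familiar in linear control theory.

\begin{Lem}\label{lem:control}
If a subspace $Z$ generates the module $(S,M_1)$, then $\Hom(Q,S)=\Hom(Q,Z)+\mathcal B$.
\end{Lem}

\begin{proof}
The maps $M_1^r\beta$ with $\beta\in\Hom(Q,Z)$ span $\Hom(Q,S)$, and $M_1^r\beta\equiv\beta M_2^r$ modulo $\mathcal B$.
\end{proof}

\subsection{Rank one perturbations}
For any matrix $M$, put
$$F_M(y)=\frac{y^{i(M)}-q^{i(M)}}{y-q}\,\varphi_{M^\times}(y).$$
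This polynomial is zero when $M$ is invertible.

\begin{Prop}\label{prop:perturb}
Let $M$ be an endomorphism of a space $V$ of dimension $n$. Let $v\in V$, $S=\gen v$ and $j=\dim S$. Assume that $M$ is invertible on $V/S$. Then
\begin{equation}\label{eq:perturb}
\sum_{\beta\in V^*}F_{M+v\beta}(y)=q^{n-j}\,\frac{(qy)^j-1}{qy-1}\,\varphi_{V/S}(y).
\end{equation}
If $v\ne0$, the sum of $\varphi_{M+v\beta}(y)$ over the $\beta$ for which $M+v\beta$ is invertible is $(q-1)(y-1)$ times the same quantity.
\end{Prop}

\begin{proof}
The subspace generated by $v$ under $M+v\beta$ is still $S$, and the quotient module does not change. On $S$ one has
$$\det(z-M-v\beta)=\det(z-M)\Big(1-\sum_{r\ge0}\beta(M^rv)z^{-r-1}\Big).$$
So this characteristic polynomial determines $\beta|_S$. By counting, it runs exactly once over the monic polynomials of degree $j$ when $\beta|_S$ varies.

Fix $\beta|_S$ and write the polynomial as $z^if$ with $f(0)\ne0$. There are $q^{n-j}$ extensions $\beta$ to $V$. By Lemma \ref{lem:control} with $Z=\F v$, the upper right block of $M+v\beta$ is uniformly distributed modulo $\mathcal B$. By Lemma \ref{lem:ext}, the average of $\varphi_{M+v\beta}$ is $\varphi_{\F[z]/(z^if)}\,\varphi_{V/S}$. The nilpotent part of $M+v\beta$ is always $\F[z]/(z^i)$, and \eqref{eq:phi} is multiplicative over primary components. Hence the average of $\varphi_{(M+v\beta)^\times}$ is $\varphi_{\F[z]/(f)}\,\varphi_{V/S}$.

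Let $b_d$ be the sum of $\varphi_{\F[z]/(f)}(y)$ over the monic $f$ of degree $d$ with $f(0)\ne0$. Since $\prod_{p\ne z}(1-x^{\deg p})^{-1}=(1-x)/(1-qx)$, we get
$$\sum_db_dx^d=\prod_{p\ne z}\frac{1-x^{\deg p}}{1-(yx)^{\deg p}}=\frac{(1-qx)(1-yx)}{(1-x)(1-qyx)}=1+\frac{(q-1)(y-1)x}{(1-x)(1-qyx)}.$$
The sum over invertible matrices is $q^{n-j}b_j\,\varphi_{V/S}$, as claimed. For \eqref{eq:perturb}, multiply this series by
$$\sum_i\frac{y^i-q^i}{y-q}x^i=\frac{x}{(1-qx)(1-yx)}$$
and take the coefficient of $x^j$.
\end{proof}

\subsection{Unipotent characters}\label{subsect:char}
The following standard facts are used only in paragraph \ref{subsect:limit} and in section \ref{sect:pivots}.

On class functions of the groups $G_n$, the product $\circ$ is parabolic induction and $\uu$ is a ring morphism. There is a set $\Pi$ of irreducible characters, containing that of $G_0$, such that the products $\pi\circ\chi^\lambda$ with $\pi\in\Pi$ list the irreducible characters of all the $G_n$ without repetition \cite[Chapter IV]{Mac}. By \eqref{eq:zeta}, the function $g\mapsto\varphi_g(y)$ on $G_d$ is $\uu(f_d)$, where
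\begin{equation}\label{eq:fd}
f_d=\sum_{\lambda\vdash d}\frac{p_\lambda}{z_\lambda}\prod_i(y^{\lambda_i}-1)=(-1)^d\,\omega\HQ_{(d)} .
\end{equation}

Let $B$ be the lower triangular subgroup of $G_n$ and $\eps_B$ the average of its elements. The elements $\tau_w=\eps_Bw\eps_B$, for $w\in S_n$, form a basis of the Iwahori--Hecke algebra. Its structure constants are Laurent polynomials in $q$, which give those of $\Q[S_n]$ at $q=1$. The average of an irreducible character $\chi$ over $BwB$ is $\chi(\tau_w)$. It is zero if $\chi$ is not unipotent. Finally, $\chi^\lambda(\tau_w)$ and $\chi^\lambda(\Id)$ are Laurent polynomials in $q$. At $q=1$ they become the values at $w$ and at $\Id$ of the character of $S_n$ indexed by $\lambda$. We refer to \cite[Chapters 8--10]{GP} for these statements.

\section{Star factorizations}\label{sect:star}

\subsection{Products of projections}
Let $P_1,\dots,P_m$ be projections whose kernels lie in a subspace $U$. After choosing a complement of $U$, we have
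\begin{equation}\label{eq:block}
P_l=\begin{pmatrix}P_l'&\beta_l\\0&1\end{pmatrix},\qquad
P_1\cdots P_m=\begin{pmatrix}P_1'\cdots P_m'&\beta\\0&1\end{pmatrix},\qquad
\beta=\sum_lP_1'\cdots P_{l-1}'\beta_l .
\end{equation}
Here $P_l'$ is a projection of $U$ with the same kernel as $P_l$, and $\beta_l$ is an arbitrary element of $\Hom(V/U,\ker P_l')$. The map $P_1'\cdots P_{l-1}'$ is the identity modulo $\ker P_1'+\dots+\ker P'_{l-1}$. Hence, for fixed $P_l'$, \emph{the linear map $(\beta_l)\mapsto\beta$ is onto $\Hom(V/U,\sum_l\ker P_l')$}.

In the rest of this section, projections have kernels of dimension one. A product of projections is called transitive if these kernels span the whole space. Counting the fibers of the above linear map gives the following.

\begin{Lem}\label{lem:restrict}
Let $U\subseteq V$ have dimension $d$. If the kernels in a factorization $M=P_1\cdots P_m$ span $U$, then $U\supseteq\im(1-M)$. If this inclusion holds, restriction to $U$ is a $q^{(n-d)(m-d)}$-to-one map from such factorizations onto the transitive factorizations of $M|_U$, and it preserves the kernels.
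\end{Lem}

We prove Theorem \ref{th:proj} together with a refinement.

\begin{Prop}\label{prop:first}
Let $M$ have rank $n-1$ and let $v\notin\im M$. Put $S=\gen v$ and $j=\dim S$. For $m\ge1$ and $y=q^m$, the number of transitive factorizations $M=P_0P_1\cdots P_m$ with $\ker P_0=\F v$ is
$$\frac1{[m+1]}\qb{m+1}n\,\frac{y^j-q^{n-j}}{y-1}\,\varphi_{V/S}(y).$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{th:proj} and Proposition \ref{prop:first}]
Let $N_m(M)$ be the number of transitive factorizations of $M$ with $m$ factors. The theorem is equivalent to
\begin{equation}\label{eq:N}
N_m(M)=\frac1{[m]}\qb mnF_M(q^m)\qquad\text{whenever }\rk M\ge n-1,
\end{equation}
as both sides vanish for invertible $M$. For $m=1$, both sides are $1$ if $n=1$ and $M=0$, and they are $0$ otherwise. Assume \eqref{eq:N} for some $m$ and all $n$. We deduce the proposition for this $m$, and then \eqref{eq:N} for $m+1$.

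\smallskip
\emph{Removing the first factor.} The image of $P_0$ must be $\im M$, so $P_0$ is determined by $v$. The solutions of $P_0M'=M$ are the matrices $M'=M+v\beta$ with $\beta\in V^*$, and they have rank at least $n-1$. Since $\im M+S=V$, the map $M$ is invertible on $V/S$. There are two cases.

In the first case, the kernels of $P_1,\dots,P_m$ span $V$. By \eqref{eq:N} and \eqref{eq:perturb}, the contribution is
\begin{equation}\label{eq:case1}
\frac1{[m]}\qb mn\,q^{n-j}\,\frac{(qy)^j-1}{qy-1}\,\varphi_{V/S}(y).
\end{equation}

In the second case, they span a hyperplane $U=\ker\theta$ with $\theta(v)=1$. The condition $U\supseteq\im(1-M')$ forces $\beta=\theta-\theta M$. By Lemma \ref{lem:restrict}, the contribution of $\theta$ is $q^{m-n+1}N_m(M'|_U)$. Through the isomorphism $U\simeq V/\F v$, the map $M'|_U$ becomes
$$M_\theta:\ \overline x\longmapsto\overline{Mx}-\theta(x)\,\overline{Mv}.$$
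Fix one form $\theta_0$. Then $M_\theta=M_{\theta_0}+\overline{Mv}\,(\theta_0-\theta)$, and $\theta_0-\theta$ runs over $(V/\F v)^*$. A subspace containing $v$ and $Mv$ is $M$-stable if and only if its image in $V/\F v$ is $M_{\theta_0}$-stable. So $\overline{Mv}$ generates $S/\F v$, of dimension $j-1$, and the quotient module is $V/S$. By \eqref{eq:N} and \eqref{eq:perturb} in dimension $n-1$, the second case contributes
\begin{equation}\label{eq:case2}
\frac{q^{m-n+1}}{[m]}\qb m{n-1}\,q^{n-j}\,\frac{(qy)^{j-1}-1}{qy-1}\,\varphi_{V/S}(y).
\end{equation}
For $n=1$ this case does not occur, and \eqref{eq:case2} is zero.

The two Pascal rules read
$$\qb mn+q^{-n}\qb m{n-1}=q^{-n}\qb{m+1}n,\qquad \qb mn+q^{m-n+1}\qb m{n-1}=\qb{m+1}n .$$
Since $q^{m-n+1}=q^{-n}\cdot qy$, the sum of \eqref{eq:case1} and \eqref{eq:case2} is
$$\frac1{[m](qy-1)}\qb{m+1}n\,(y^j-q^{n-j})\,\varphi_{V/S}(y).$$
As $[m](qy-1)=[m+1](y-1)$, this is the proposition.

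\smallskip
\emph{Summing over the first kernel.} Write $V=V_0\oplus V_1$, with $M$ nilpotent on $V_0$ and invertible on $V_1$. The module $V_0$ is cyclic of dimension $i=i(M)$, and $\im M=MV_0\oplus V_1$. The lines outside $\im M$ are represented once each by the vectors $v=v_0+v_1$, where $v_0$ runs over a fixed non-zero coset of $MV_0$ in $V_0$ and $v_1\in V_1$. There are $q^{i-1}$ choices of $v_0$, and $\gen v=V_0\oplus\gen{v_1}$. Lemma \ref{lem:sums}, applied to $V_1$, gives
$$\sum_v\big(y^{\dim\gen v}-q^{n-\dim\gen v}\big)\varphi_{V/\gen v}(y)=q^{i-1}(y^i-1)\,\varphi_{V_1}(qy)=(y-1)F_M(qy).$$
This proves \eqref{eq:N} for $m+1$.
\end{proof}

\begin{Rem}
The eigenvalue $1$ is special for a product of projections. Yet Theorem \ref{th:proj} shows that $N_m(M)$ does not change when $M$ is multiplied by a non-zero scalar. This hidden symmetry has no counterpart in $S_n$.
\end{Rem}

\subsection{The explicit formula and centrality}\label{subsect:group}
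Let $P_0=1-e_n\eta$. One has $cP_0=P_0$ for $c\in C$, and an invertible matrix $r$ satisfies $P_0r=P_0$ if and only if $r\in R$. To a sequence $(r_0,c_1,\dots,r_{m-1},c_m)$ we associate
$$g_l=r_0c_1\cdots r_{l-1}c_l,\qquad P_l=g_lP_0g_l^{-1}.$$

\begin{Lem}\label{lem:dictionary}
This construction is a $(q-1)^m$-to-one map from the star factorizations of $g$ of length $m$ onto the tuples $(P_1,\dots,P_m)$ with $P_0P_1\cdots P_m=P_0g^{-1}$. The kernels of $P_0,\dots,P_m$ span $V$ if and only if $v_1,\dots,v_m$ span $H$. Those of $P_1,\dots,P_m$ span $V$ if and only if $v_2,\dots,v_m$ span $H$.
\end{Lem}

\begin{proof}
The map $(r,c)\mapsto rcP_0(rc)^{-1}$ is $(q-1)$-to-one onto the projections $P$ with $e_n\notin\im P$. Indeed, $q-1$ elements $r$ satisfy $rH=\im P$, and $\ker P$ then determines $c$. By conjugation, our construction is $(q-1)^m$-to-one onto the tuples with $\ker P_{l-1}\not\subseteq\im P_l$ for all $l$. This condition holds whenever $P_0\cdots P_m$ has rank $n-1$.

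From $P_0rcP_0=P_0$ we get $P_0P_1\cdots P_m=P_0g_m^{-1}$. This is equal to $P_0g^{-1}$ if and only if $r_m=g_m^{-1}g$ belongs to $R$. The first claim follows.

Let $U_l$ be the span of $e_n,v_1,\dots,v_l$. The elements of $R$ and $c_1,\dots,c_{l-1}$ preserve $U_{l-1}$ and act trivially on $V/U_{l-1}$. So $g_le_n\equiv v_l$ modulo $U_{l-1}$, and by induction the kernels of $P_0,\dots,P_l$ span $U_l$. This is the second claim. The third one is the second one applied to the projections $g_1^{-1}P_lg_1$, $l\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
The matrix $M=P_0g^{-1}$ has image $H$, and it differs from $g^{-1}$ only in the last row. So $e_n$ generates the subspace $S$ under $M$, and $M$ induces $\bar g^{-1}$ on $V/S$. A map and its inverse have the same generating tuples, hence the same $\varphi$. It remains to apply Lemma \ref{lem:dictionary} and Proposition \ref{prop:first} with $v=e_n$.
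\end{proof}

\begin{proof}[Proof of Theorem \ref{th:central}]
Keep $M=P_0g^{-1}$ and note that $|R|=(q-1)q^{n-1}$. By Lemma \ref{lem:dictionary} and \eqref{eq:N}, the coefficient of $g$ in $Y\cdot\Tr(Y^{m-1})$ is
$$\frac{(q-1)^m}{|R|^{m+1}}\sum_\beta N_m(M+e_n\beta)=\frac{y^{1-n}}{|R|\,[m]}\qb mn\sum_\beta F_{M+e_n\beta}(y).$$
Since $\varphi_{\Id}(y)/|G_n|=\qb mn$, the coefficient of $g$ in $Z_m\eps$ is
$$\frac{y^{1-n}}{|R|\,(y-1)^2}\qb mn\sum_{r\in R}\varphi_{rg^{-1}}(y).$$
The $rg^{-1}$ are exactly the invertible matrices of the form $M+e_n\beta$. The two coefficients are therefore equal by the last statement of Proposition \ref{prop:perturb}.
\end{proof}

\begin{Rem}
The number in Theorem \ref{th:formula} is not itself a class function. For $n=2$, its values on the conjugate matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ are proportional to $y+1$ and $y-q$. This is why centrality takes the form of Theorem \ref{th:central}.
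\end{Rem}

\subsection{Goulden and Jackson's formula}\label{subsect:limit}
We now deduce \eqref{eq:GJ}, by letting $q$ tend to $1$ with $y$ fixed. Square brackets around a group element or a basis element denote a coefficient.

\smallskip
\emph{All factorizations.} Let $\delta_d$ be the indicator function of the identity of $G_d$. Sort the factorizations $P_0g^{-1}=P_0P_1\cdots P_m$ by the span $U$ of their kernels. This span contains $S$, and $\bar g$ acts trivially on $V/U$. Combine Lemmas \ref{lem:dictionary} and \ref{lem:restrict} with Proposition \ref{prop:first}, which is equivalent to Theorem \ref{th:formula}. With $d=\dim U$, we get
\begin{equation}\label{eq:all}
[g]\,Y^m=\frac1{|R|}\sum_{d=j}^n\frac{(yq^{n-d})^{1-d}}{[d]}\qb m{d-1}\frac{y^j-q^{d-j}}{y-1}\,\big(\uu(f_{d-j})\circ\delta_{n-d}\big)(\bar g).
\end{equation}

\smallskip
\emph{The Hecke algebra.} One has $B=B'R$, where $B'=B\cap G_{n-1}$ normalizes $R$ and $C$. So $\eps_B$ commutes with $Y$. Put $L=\eps_BY$. If the first non-zero coordinate of $v\in H$ has index $i$, then $1+v\eta\in B\,(i\ n)\,B$. Hence
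$$L=\tau_{\Id}+(q-1)J,\qquad J=\sum_{i<n}q^{n-1-i}\,\tau_{(i\ n)} .$$
The element $J$ is the usual Jucys--Murphy element of the Hecke algebra, and it specializes to $X_n$. It is diagonal in the seminormal representations, with eigenvalues among the $[s]$, $|s|<n$. Thus $L^m=\sum_sy^sE_s$, where the $E_s$ are the Lagrange interpolation polynomials in $J$ at these nodes. They are regular at $q=1$, where they become the spectral projectors of $X_n$. It follows that
$$[\tau_w]\,L^m=\Lambda_w(q,y),\qquad\text{with }\Lambda_w\in\Q(q)[y^{\pm1}]\ \text{ and }\ \Lambda_w(1,e^t)=[w]\,e^{tX_n}.$$
On the other hand, $[\tau_w]L^m$ is $|BwB|$ times the average of \eqref{eq:all} over $BwB$.

\smallskip
\emph{The limit.} Conjugation by $S_{n-1}$ does not change $[w]e^{tX_n}$. So we may assume that $w$ is the product of some $w'\in S_{n-j}$ and of the cycle $n\mapsto n-1\mapsto\dots\mapsto n-j+1\mapsto n$. Every $g\in BwB$ preserves the span of the last $j$ basis vectors, and for $s<j$ the first non-zero coordinate of $g^se_n$ has index $n-s$. So this span is $S$. When $g$ is uniform in $BwB$, the matrix $\bar g$ is uniform in the double coset of $w'$ in $G_{n-j}$.

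Up to a power of $q$, the ratio $|BwB|/|R|$ is $(q-1)^{d-1}(q-1)^{n-d}$. We use the first factor to write
$$\frac{(q-1)^{d-1}}{[d]}\qb m{d-1}=\frac{\prod_{s=0}^{d-2}(yq^{-s}-1)}{[1][2]\cdots[d]}\ \longrightarrow\ \frac{(y-1)^{d-1}}{d!}.$$
In the average, only the unipotent part of $\delta_{n-d}$ matters. Multiplied by the second factor, it is the image under $\uu$ of
$$\frac{(q-1)^{n-d}}{|G_{n-d}|}\sum_{\lambda\vdash n-d}\chi^\lambda(\Id)\,s_\lambda\ \longrightarrow\ \frac{p_1^{n-d}}{(n-d)!}.$$
The class function of $S_{n-j}$ with characteristic $f_{d-j}\,p_1^{n-d}/(n-d)!$ takes at $w'$ the value $\sum\psi_{w''}(y)$, where $w''$ runs over the permutations obtained by deleting a set of $n-d$ fixed points of $w'$.

Our two expressions for $[\tau_w]L^m$ are rational functions of $(q,y)$. They agree when $q$ is a prime power and $y=q^m$, so they are identical. At $q=1$ we obtain
$$[w]\,e^{tX_n}=\sum_D\frac{y^{1-|D|}(y-1)^{|D|-2}}{|D|!}\,\psi_{w|_D}(y),\qquad y=e^t,$$
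where $D$ runs over the subsets of $\{1,\dots,n\}$ containing $n$ and the support of $w$. Sorting products of star transpositions by the letters they use, the left side is also $\sum_D\sum_ra_r(w|_D)\,t^r/r!$. Formula \eqref{eq:GJ} follows by induction on $n$.

\begin{Rem}
For $g\in G_{n-1}$ one has $j=1$, and \eqref{eq:all} is the class expansion of the restriction of $Y^m$ to $G_{n-1}$. Its limit is the expansion of Biane's elements given in \cite[Theorem 1.3]{Fer}.
\end{Rem}

\section{Several pivots}\label{sect:pivots}

In this section, projections have kernels of dimension $k$. Let $W=\F^{n-k}$. Let $A(g,\gamma)$ be the number of tuples $(P_1,\dots,P_m,\iota)$, where $\iota:W\to V$ is an injective linear map and
\begin{equation}\label{eq:intertwine}
gP_1\cdots P_m\,\iota=\iota\,\gamma .
\end{equation}
Let $A^{\mathrm{tr}}(g,\gamma)$ count the transitive tuples, those whose kernels generate the module $(V,g)$. The product $gP_1\cdots P_m$ has rank at most $n-k$. So $\iota$ exists if and only if this product is similar to $\gamma\oplus0_k$, and there are then $z_\gamma$ choices. The number in Theorem \ref{th:pivots} is thus $A^{\mathrm{tr}}(g,\gamma)/z_\gamma$.

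We regard $A$ and $A^{\mathrm{tr}}$ as functions of two invertible matrices of any sizes, equal to zero unless the first size exceeds the second by $k$. Such functions are multiplied by using $\circ$ in each variable. A tilde denotes multiplication by $y^{-k\dim W}$.

\subsection{The transitive part}
Let $I(g,\gamma)$ be the number of isomorphisms between the modules defined by $\gamma$ and $g$. This function is invertible for $\circ$.

\begin{Lem}\label{lem:transitive}
One has $\widetilde A=\widetilde{A^{\mathrm{tr}}}\circ I$.
\end{Lem}

\begin{proof}
Given a tuple, let $U$ be the $g$-submodule generated by the kernels and let $U'=\iota^{-1}(U)$. The $P_l$ preserve $U$ and act trivially on $V/U$. Moreover $V=\im\iota\oplus\ker P_m$. So $U'$ is $\gamma$-stable, and $\iota$ induces a module isomorphism $\bar\iota:W/U'\to V/U$. Restriction gives a transitive tuple for $(g|_U,\gamma|_{U'})$.

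Fix $U$, $U'$, $\bar\iota$ and the restricted tuple, and let $d=\dim V/U$. We must show that there are $y^{kd}$ extensions. Use the block form \eqref{eq:block}, and call $\xi$ the upper right block of $\iota$. Put $M_U=g|_UP_1'\cdots P_m'$ and let $\bar\gamma$ be the map induced on $W/U'$. Equation \eqref{eq:intertwine} prescribes the value of
$$M_U\xi-\xi\bar\gamma+g|_U\,\beta\,\bar\iota\ \in\ \Hom(W/U',U).$$
Let $Z=g(\sum_l\ker P_l')$. This subspace generates $U$ under $g$, and it contains the image of $M_U-g|_U$. So it also generates $U$ under $M_U$. By Lemma \ref{lem:control} and the surjectivity noted after \eqref{eq:block}, the displayed expression is a surjective linear function of $(\xi,\beta_1,\dots,\beta_m)$. Its fibers have $q^{mkd}=y^{kd}$ elements.
\end{proof}

\subsection{Eigenvalues}
Let $\mathcal I$ be the set of injective linear maps $W\to V$. Define an operator $E$ on $\C[\mathcal I]$ by $E\iota=\sum_PP\iota$, the sum being over the projections $P$ such that $P\iota$ is injective. It commutes with the action $\iota\mapsto g\iota\gamma^{-1}$ of $G_n\times G_{n-k}$, and $A(g,\gamma)$ is the trace of $(g,\gamma)E^m$.

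Let $\one_k$ be the trivial representation of $G_k$. By Pieri's rule,
$$\C[\mathcal I]=\bigoplus_{\rho\text{ irreducible}}(\rho\circ\one_k)\otimes\bar\rho=\bigoplus_{\pi\in\Pi}\ \bigoplus_{\lambda/\mu}(\pi\circ\chi^\lambda)\otimes(\bar\pi\circ\chi^\mu),$$
where $\lambda/\mu$ runs over the horizontal strips of size $k$ such that $\pi\circ\chi^\lambda$ is a character of $G_n$. We write $\ct$ for the sum of the contents of the boxes of a diagram.

\begin{Lem}\label{lem:eigen}
On the summand indexed by $(\pi,\lambda/\mu)$, the operator $E$ is the scalar $q^{k(n-k)-\binom k2+\ct(\lambda/\mu)}$.
\end{Lem}

This is a standard type of computation with intertwining operators; see \cite{MY} for related eigenvalues.

\begin{proof}
View representations as functors of a vector space, so that $(\rho\circ\rho')(V)=\bigoplus_U\rho(U)\otimes\rho'(V/U)$. Define $\Theta_{\rho,\rho'}:\rho\circ\rho'\to\rho'\circ\rho$ as follows. Its component from $U$ to $U'$ is zero unless $V=U\oplus U'$, and it is then given by the isomorphisms $U\simeq V/U'$ and $V/U\simeq U'$. By \cite{JS}, $\Theta$ is a braiding: it is natural, invertible, and satisfies the hexagon identities. Put $E_\rho=\Theta_{\one_k,\rho}\Theta_{\rho,\one_k}$. Choosing a complement of $\im\iota$, and then a complement of that one, amounts to choosing the kernel and the image of $P$. So $E$ acts on $\rho\circ\one_k$ as $E_\rho$.

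Let $\pi\in\Pi$ be a character of $G_d$. Then $\pi\circ\one_k$ is irreducible, so $E_\pi$ is a scalar. Its component from $U$ to $U$ is the number $q^{kd}$ of complements of $U$. The hexagon identities now give $E_{\pi\circ\chi^\mu}=q^{kd}\,(\Id\circ E_{\chi^\mu})$.

Finally, embed $\chi^\mu$ and $\one_k$ in powers of $\one_1$. On the $N$-th power, which is the permutation module on complete flags, the elementary braids act by the standard generators of the Hecke algebra. The full twist $\Delta_N^2$ acts on its $\chi^\lambda$-isotypic part by $q^{\binom N2+\ct(\lambda)}$ \cite[Theorem 9.2.2]{GP}. By naturality, $E_{\chi^\mu}$ is the restriction of the braid $\Delta^2_{|\mu|+k}(\Delta^2_{|\mu|}\times\Delta^2_k)^{-1}$. On $\chi^\lambda$, it is the power of $q$ with exponent
$$\tbinom{|\mu|+k}2+\ct(\lambda)-\tbinom{|\mu|}2-\ct(\mu)-2\tbinom k2=k|\mu|-\tbinom k2+\ct(\lambda/\mu).$$
Since $d+|\mu|=n-k$, the lemma is proved.
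\end{proof}

\subsection{Hall--Littlewood functions}
The next identity is of the same kind as the expansions of Macdonald operators given by M. Nazarov and E. Sklyanin \cite{NS}. As they do, we apply a difference operator to the Cauchy kernel.

\begin{Lem}\label{lem:HL}
With $\lambda/\mu$ running over the vertical strips of size $k$,
$$\sum_{\lambda/\mu}y^{-\ct(\lambda/\mu)-\binom k2}s_\lambda\otimes s_\mu=\Big(\sum_\mu s_\mu\otimes s_\mu\Big)\sum_{\ell(\alpha)\le k}y^{-|\alpha|}\,\HP_{\alpha+1^k}\otimes\HQ_\alpha .$$
\end{Lem}

\begin{proof}
Take variables $x_1,\dots,x_N$ for the first factor, with $N\ge k$, and $x'$ for the second. For a $k$-subset $K$ of $\{1,\dots,N\}$, put $x^K=\prod_{i\in K}x_i$, and let $T_K$ replace $x_i$ by $x_i/y$ for $i\in K$. With $a_\delta$ the Vandermonde determinant, consider
$$\mathcal D=\sum_Kx^K\prod_{i\in K,\,i'\notin K}\frac{x_i-yx_{i'}}{x_i-x_{i'}}\ T_K=y^{\binom k2+k(N-k)}\,a_\delta^{-1}\Big(\sum_Kx^KT_K\Big)a_\delta .$$
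On the alternant $a_{\mu+\delta}$, the operator $\sum_Kx^KT_K$ raises $k$ of the exponents $\mu_r+N-r$ by one, in all possible ways, each with a factor $y^{-(\mu_r+N-r)}$. A box added in row $r$ has content $\mu_r+1-r$. Hence $\mathcal Ds_\mu=\sum_\lambda y^{-\ct(\lambda/\mu)-\binom k2}s_\lambda$. The left side of the lemma is therefore $\mathcal D\Omega$, where $\Omega=\prod_{i,r}(1-x_ix_r')^{-1}$.

By the Cauchy identity \cite[III (4.4)]{Mac},
$$x^K\,\frac{T_K\Omega}{\Omega}=x^K\prod_{i\in K}\prod_r\frac{1-x_ix_r'}{1-x_ix_r'/y}=\sum_{\ell(\alpha)\le k}y^{-|\alpha|}\,\HP_{\alpha+1^k}(x_i:i\in K)\,\HQ_\alpha(x').$$
For a partition $\nu$ with exactly $k$ parts, the defining formula \cite[III (2.2)]{Mac} gives
$$\sum_K\ \prod_{i\in K,\,i'\notin K}\frac{x_i-yx_{i'}}{x_i-x_{i'}}\ \HP_\nu(x_i:i\in K)=\HP_\nu(x_1,\dots,x_N).$$
So $\mathcal D\Omega$ is also the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pivots}]
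Put $\Sigma=\sum_{\pi\in\Pi}\pi\otimes\bar\pi$. The orthogonality of characters and Lemma \ref{lem:eigen} give
$$I=\Sigma\circ\sum_\mu\chi^\mu\otimes\chi^\mu,\qquad\widetilde A=\Sigma\circ\sum_{\lambda/\mu}y^{\ct(\lambda/\mu)-\binom k2}\,\chi^\lambda\otimes\chi^\mu,$$
the last sum being over horizontal strips of size $k$. Apply $\uu\omega\otimes\uu\omega$ to Lemma \ref{lem:HL}. Transposition exchanges the two kinds of strips and changes the sign of the contents. Comparing with Lemma \ref{lem:transitive} and cancelling $I$, we get
$$\widetilde{A^{\mathrm{tr}}}=\sum_{\ell(\alpha)\le k}y^{-|\alpha|}\,\uu(\omega\HP_{\alpha+1^k})\otimes\uu(\omega\HQ_\alpha).$$
Multiplying by $y^{k(n-k)}/z_\gamma$ gives the general formula. For $k=1$ there is a single term, which is evaluated by \eqref{eq:fd} and $\HQ_{(n)}=(1-y)\HP_{(n)}$.
\end{proof}

\begin{Rem}\label{rem:sharp}
Take $g=\Id$. For $k=1$, Theorem \ref{th:pivots} gives a second proof of the case $i=1$ of Theorem \ref{th:proj}. For $k=2$ and $n=3$, use $\HP_{21}=s_{21}-(y+y^2)s_{111}$. One finds that a non-nilpotent $3\times3$ matrix of rank one has
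$$\frac{y\,(y-1)(y-q)(y+q+1)}{q^2(q^3-1)}$$
transitive factorizations into $m$ projections of rank one. For $m=3$ this is $q^2(q^2-1)(q^3+q+1)$, and the last factor is not a product of cyclotomic polynomials. So no formula of the shape of Theorem \ref{th:proj} holds in corank two.
\end{Rem}

\end{document}
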